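\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PF}{\mathbb{P}^1(\mathbb{F}_2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Ohno--Taniguchi relations]
{A short proof of the Ohno--Taniguchi relations
among class numbers of binary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohno and Taniguchi deduced from the Ohno--Nakagawa theorem two further
relations among the zeta functions of the ten invariant lattices of
binary cubic forms. We give a shorter deduction. One change of variables
shows that the coefficients on the two sides of each relation satisfy
the same first order recursion, and the relations follow by induction.
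\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Shintani \cite{shintani} attached zeta functions to the lattice of
integral binary cubic forms and to its dual, and connected them by a
functional equation. They are also connected by a term by term identity,
which Ohno, Taniguchi and Wakatsuki \cite{otw} and Ohno and Taniguchi
\cite{ot} extended to the other invariant lattices. In this paper we
simplify the proof of the main theorem of \cite{ot}.

We keep the notation of that paper. A quadruple $x=(a,b,c,d)$ stands for
the form $x(u,v)=au^3+bu^2v+cuv^2+dv^3$, whose discriminant can be written
\begin{equation}\label{eq:disc}
P(x)=(ad+bc)^2-4(ac^3+b^3d+7a^2d^2-4abcd).
\end{equation}
The group $\Gamma=\mathrm{SL}_2(\Z)$ acts by
$(\gamma x)(u,v)=x((u,v)\gamma)$ and preserves $P$. The ten
$\Gamma$-invariant lattices in question are $L_1=\Z^4$,
\begin{align*}
L_2&=\{x\in L_1\mid a+b+d,\ a+c+d\in2\Z\},\\
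L_3&=\{x\in L_1\mid a+b+c,\ b+c+d\in2\Z\},\\
L_4&=\{x\in L_1\mid b+c\in2\Z\},\\
L_5&=\{x\in L_1\mid a,\ d,\ b+c\in2\Z\},
\end{align*}
together with $L_1^*=\{x\in L_1\mid b,c\in3\Z\}$, on which $27\mid P(x)$, and
\[
L_2^*=L_1^*\cap L_3,\quad L_3^*=L_1^*\cap L_2,\quad
L_4^*=L_1^*\cap L_5,\quad L_5^*=L_1^*\cap L_4.
\]

\begin{defn}
Let $\Gamma_x$ be the stabilizer of $x$. For $1\leq i\leq5$, let
$\xi_i(s)$ and $\xi_i^*(s)$ be the column vectors whose entries, for
$j=1,2$, are
\[
\xi_{i,j}(s)=\sum_{\substack{x\in\Gamma\backslash L_i\\(-1)^{j-1}P(x)>0}}
\frac{|\Gamma_x|^{-1}}{|P(x)|^s},
\qquad
\xi_{i,j}^*(s)=\sum_{\substack{x\in\Gamma\backslash L_i^*\\(-1)^{j-1}P(x)>0}}
\frac{|\Gamma_x|^{-1}}{|P(x)/27|^s}.
\]
\end{defn}

Put $A=\left(\begin{smallmatrix}0&1\\3&0\end{smallmatrix}\right)$.
The identity for Shintani's two lattices reads as follows.

\begin{thm}[Ohno \cite{ohno}, Nakagawa \cite{nakagawa}]\label{thm:ON}
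$\xi_1^*(s)=A\,\xi_1(s)$.
\end{thm}

Ohno found this numerically and Nakagawa proved it by class field theory;
see \cite{gao,od1} for later proofs. The same formula holds for $i=2,3$
and fails for $i=4,5$ \cite{otw}. The substitute for the last two cases
is the theorem we shall prove.

\begin{thm}[Main Theorem; Ohno--Taniguchi \cite{ot}]\label{thm:main}
The series
\begin{align*}
\theta&=\xi_1-2\xi_3-\xi_4+4\xi_5,&
\eta&=2^{2s}(\xi_4-\xi_2-\xi_5+2^{1-4s}\xi_1),\\
\eta^*&=\xi_1^*-2\xi_2^*-\xi_5^*+4\xi_4^*,&
\theta^*&=2^{2s}(\xi_5^*-\xi_3^*-\xi_4^*+2^{1-4s}\xi_1^*)
\end{align*}
satisfy
\[
\theta^*(s)=A\,\theta(s),\qquad \eta^*(s)=A\,\eta(s).
\]
\end{thm}

The proof in \cite{ot} divides the forms of discriminant $4$ or $20$
modulo $32$ into nine families, describes them as sets induced from
$\Gamma_0(2)$, and expands their zeta functions in six partial zeta
functions for $\Gamma(2)$. Theorem \ref{thm:ON} and the relations for
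$i=2,3$ then give a linear system equivalent to Theorem \ref{thm:main}.
More recently, O'Dorney \cite{od2} obtained reflection theorems for
invariant lattices over number fields, using Poitou--Tate duality,
Fourier analysis on adelic cohomology and local reflection theorems.
His method also gives identities that lower the discriminant
\cite{od2,od3}, and the coefficientwise form \eqref{eq:goal} of
Theorem \ref{thm:main} is an identity of that kind.

Like Ohno and Taniguchi, we start from Theorem \ref{thm:ON}; it is the
only reflection theorem we quote. What we simplify is the deduction.
Let $h(D)$, $\lambda(D)$, $\tau(D)$ be the coefficients of $\xi_1$,
$\theta$, $\eta$, with $D>0$ for the first entry and $D<0$ for the second.
We show that
\begin{align*}
\lambda(D)-\lambda(D/4)&=h(4D)-h(D)&&\text{if }D\equiv0,1,4\pmod8,\\
\tau(D)-\tau(D/4)&=h(4D)-h(D)&&\text{if }D\equiv0,4,5\pmod8,
\end{align*}
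and that $\lambda$ and $\tau$ vanish on the remaining classes.
The argument applies equally to $L_1^*$. Multiplication by $-27$
exchanges the two congruence conditions, and Theorem \ref{thm:main}
follows.

Our tools are familiar. The connection between $x$ modulo $2$ and $P(x)$
modulo $8$ is from \cite[Section 3]{otw}. The six classes modulo $2$ and
the conjugation of $\Gamma_0(2)$ by a diagonal matrix are used in
\cite{ot}. Proposition \ref{prop:switch} is the switching between
subrings and overrings of Bhargava, Shankar and Tsimerman
\cite[Propositions 15 and 16]{bst}, stated for forms. A related recursion
for $h$ alone was found by O'Dorney \cite{od1} by counting subrings.
Our contribution is the direct route through the two recursions above,
and we prove everything needed for them.

Section \ref{sec:roots} treats the roots of a form modulo $2$. In
Section \ref{sec:proof} we derive the recursions and
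Theorem \ref{thm:main}.

\bigskip

\noindent
{\bf Notations.}
The letter $L$ denotes either $L_1$ or $L_1^*$; in both cases
$L\cap2L_1=2L$. The letter $D$ denotes a nonzero rational number, and a
congruence on $D$ includes the condition $D\in\Z$. We put
$L(D)=\{x\in L\mid P(x)=D\}$. For a $\Gamma$-invariant function $f$ on
$L$ we have the finite sums
\[
h(f,D)=\sum_{x\in\Gamma\backslash L(D)}\frac{f(x)}{|\Gamma_x|},
\qquad h(D)=h(1,D).
\]
The \emph{mass} of a $G$-set $X$ is $\sum_{x\in G\backslash X}|G_x|^{-1}$.
The subgroups $\Gamma_0(2)$ and $\Gamma^0(2)$ of $\Gamma$ consist of the
matrices whose lower left, respectively upper right, entry is even.

\section{Roots modulo $2$}\label{sec:roots}

A \emph{root} of $x\in L$ will mean a zero of $x\bmod2$ in $\PF$. It is
\emph{simple} or \emph{double} if its multiplicity is exactly one or
exactly two. For $x\in2L$, all three points are roots of infinite
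multiplicity.

We call a root $\ell$ \emph{deep} if $4\mid x(w)$ for all $w\in\Z^2$
reducing to $\ell$. (This is the condition in the Davenport--Heilbronn
maximality criterion; see \cite{bst}.) For even $v$ we have
$x(u,v)\equiv au^3+bu^2v\pmod4$, so $(1:0)$ is a deep root exactly when
$4\mid a$ and $2\mid b$. The action
$\gamma(x,\ell)=(\gamma x,\ell\gamma^{-1})$ respects all these notions,
and $\Gamma$ is transitive on $\PF$. In particular, every deep root is
a multiple root.

\begin{prop}\label{prop:switch}
Let $r(x)$, $r_1(x)$, $n(x)$, $n_2(x)$ be the numbers of roots, simple
roots, deep roots and deep double roots of $x$, respectively. Then
\[
h(r,D)=h(n,4D),\qquad h(r_1,D)=h(n_2,4D).
\]
\end{prop}

\begin{proof}
The $\Gamma_x$-orbit of a root $\ell$ of $x$ has
$|\Gamma_x|/|\Gamma_{(x,\ell)}|$ elements. Hence $h(r,D)$ is the mass of
the $\Gamma$-set of pairs $(x,\ell)$ with $x\in L(D)$ and $\ell$ a root of
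$x$. Likewise $h(n,4D)$ is the mass of the pairs with $x\in L(4D)$ and
$\ell$ deep. Move $\ell$ to $(0:1)$ in the first case and to $(1:0)$ in
the second. The two numbers become the masses of
\[
X=\{x\in L(D)\mid d\in2\Z\},\qquad
Y=\{x\in L(4D)\mid a\in4\Z,\ b\in2\Z\}
\]
under the stabilizers $\Gamma_0(2)$ and $\Gamma^0(2)$ of these points.
The map
\[
\phi(x)=\tfrac12\,x(2u,v)=(4a,2b,c,d/2)
\]
multiplies $P$ by $4$ and does not affect the divisibility of $b,c$ by
$3$, so it is a bijection $X\to Y$. For $g=\mathrm{diag}(2,1)$ we have
$g\Gamma_0(2)g^{-1}=\Gamma^0(2)$ and
$\phi(\gamma x)=(g\gamma g^{-1})\phi(x)$. The masses are therefore equal.

On $X$ the root $(0:1)$ is simple exactly when $c$ is odd, and on $Y$
the root $(1:0)$ is double exactly when $c$ is odd. As $\phi$ preserves
$c$, its restriction to these forms gives the second equality.
\end{proof}

Next we sort the sixteen forms modulo $2$ by their factorization. Let
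$\chi_i$ be the characteristic function of $L_i$, and $\chi_0$ that of
$2L_1$. Put $t(x)=1$ if $x\bmod2$ is the cube of a linear form, possibly
zero, and $t(x)=0$ otherwise.
\begin{equation}\label{eq:table}
\begin{array}{c|l|c|cccc|cc}
\text{type}&(a,b,c,d)\bmod2&P&\chi_2&\chi_3&\chi_4&\chi_5&r&t\\
\hline
(0)&0000&0\bmod4&1&1&1&1&3&1\\
(1^3)&1000,\ 0001,\ 1111&0\bmod4&0&0&1&0&1&1\\
(1^21)&0100,\ 1100,\ 1010,&0\bmod4&0&0&0&0&2&0\\
&0010,\ 0011,\ 0101&&&&&&&\\
(111)&0110&1\bmod8&0&1&1&1&3&0\\
(3)&1011,\ 1101&1\bmod8&0&1&0&0&0&0\\
(12)&1110,\ 0111,\ 1001&5\bmod8&1&0&1&0&1&0
\end{array}
\end{equation}
The column $P$ is read off from \eqref{eq:disc}. If $ad+bc$ is even then
$4\mid P$, and if it is odd then $P\equiv1+4(ac+bd+ad)\pmod8$.

\begin{lem}\label{lem:deep}
Let $D\in\Z$ and $x\in L(4D)\setminus2L$. Then $x$ has a unique multiple
root $\ell$, and one of the following holds.
\begin{enumerate}
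\item The type is $(1^21)$, and $\ell$ is deep if and only if
$D\equiv0,1\pmod4$.
\item The type is $(1^3)$. In this case $D\equiv0\pmod4$ if $\ell$ is
deep, and $D\equiv5\pmod8$ if it is not.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:table} only these two types occur. Moving $\ell$ to $(1:0)$,
we may write $x=(2\alpha,2\beta,c,d)$ with $\alpha,\beta\in\Z$, and $\ell$
is deep exactly when $\alpha$ is even. By \eqref{eq:disc},
\[
D\equiv(\alpha d+\beta c)^2-2\alpha c^3+4\alpha^2d^2\pmod8.
\]
In type $(1^21)$, $c$ is odd, so $D$ is a square plus $2\alpha$ modulo
$4$. This gives (1). In type $(1^3)$, $c$ is even and $d$ is odd, so
$D\equiv m^2+4\alpha^2\pmod8$ with $m\equiv\alpha\pmod2$. This gives (2).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first identify the coefficients of the four series.

\begin{defn}
We put $\lambda(D)=h(r-1,D)$ and $\tau(D)=h(t,4D)$. When the two lattices
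must be distinguished, we write $h,\lambda,\tau$ for $L=L_1$ and
$h^*,\lambda^*,\tau^*$ for $L=L_1^*$.
\end{defn}

Since $t(x)=1$ implies $4\mid P(x)$, these functions are supported on
$\Z$, and the starred ones on $27\Z$.

\begin{prop}\label{prop:coeff}
The $j$-th entries of $\theta$, $\eta$, $\eta^*$, $\theta^*$ are,
in this order,
\[
\sum_D\frac{\lambda(D)}{|D|^s},\qquad
\sum_D\frac{\tau(D)}{|D|^s},\qquad
\sum_D\frac{\lambda^*(27D)}{|D|^s},\qquad
\sum_D\frac{\tau^*(27D)}{|D|^s},
\]
where $D$ runs over the integers with $(-1)^{j-1}D>0$.
\end{prop}

\begin{proof}
Table \eqref{eq:table} shows that
\[
r-1=1-2\chi_3-\chi_4+4\chi_5,\qquad t=\chi_4-\chi_2-\chi_5+2\chi_0.
\]
Insert these weights in the series $\xi_1$ and $\xi_1^*$. The weight
$\chi_0$ multiplies either series by $2^{-4s}$, because $P(2x)=16P(x)$.
On $L_1^*$ the weights $\chi_2,\chi_3,\chi_4,\chi_5$ cut out
$L_3^*,L_2^*,L_5^*,L_4^*$. Finally, the factor $2^{2s}$ in $\eta$ and
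$\theta^*$ replaces $|4D|^{-s}$ by $|D|^{-s}$.
\end{proof}

The two equalities of Proposition \ref{prop:switch} now turn into the
two recursions.

\begin{thm}\label{thm:rec}
For both $L=L_1$ and $L=L_1^*$,
\begin{align*}
\lambda(D)&=
\begin{cases}
\lambda(D/4)+h(4D)-h(D)&\text{if }D\equiv0,1,4\pmod8,\\
0&\text{otherwise},
\end{cases}\\
\tau(D)&=
\begin{cases}
\tau(D/4)+h(4D)-h(D)&\text{if }D\equiv0,4,5\pmod8,\\
0&\text{otherwise}.
\end{cases}
\end{align*}
\end{thm}

\begin{proof}
By \eqref{eq:table}, $r(x)\neq1$ forces $P(x)\equiv0,1,4\pmod8$. By
Lemma \ref{lem:deep} (2), and since $16\mid P(x)$ on $2L$, $t(x)=1$ forces
$P(x)/4\equiv0,4,5\pmod8$. This proves the vanishing statements.

Let $D\equiv0,1,4\pmod8$ and $x\in L(4D)$. If $x\notin2L$, then $n(x)=1$
by Lemma \ref{lem:deep}. Otherwise $x=2z$ with $z\in L(D/4)$, and
$n(x)=r(z)$ by the definition of a deep root. Thus
$h(n-1,4D)=\lambda(D/4)$, and $h(r,D)=h(n,4D)$ becomes
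\[
h(D)+\lambda(D)=h(4D)+\lambda(D/4).
\]

Let $D\equiv0,4,5\pmod8$. The types $(111)$ and $(3)$ do not occur in
$L(D)$, so $r_1=1-t$ there. On $L(4D)$ we have $n_2=1-t$ by
Lemma \ref{lem:deep}. Thus $h(r_1,D)=h(n_2,4D)$ becomes
\[
h(D)-\tau(D/4)=h(4D)-\tau(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa=3$ if $D>0$ and $\kappa=1$ if $D<0$. Theorem \ref{thm:ON}
says that $h^*(-27D)=\kappa h(D)$. By Proposition \ref{prop:coeff}, we
have to show that
\begin{equation}\label{eq:goal}
\tau^*(-27D)=\kappa\lambda(D),\qquad \lambda^*(-27D)=\kappa\tau(D).
\end{equation}
All four terms vanish if $D\notin\Z$. For $D\in\Z$ we use induction on
$|D|$.

Since $-27\equiv5\pmod8$, multiplication by $-27$ interchanges the subsets
$\{0,1,4\}$ and $\{0,4,5\}$ of $\Z/8\Z$. By Theorem \ref{thm:rec}, both
sides of the first equality therefore vanish unless
$D\equiv0,1,4\pmod8$, and in that case
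\begin{align*}
\tau^*(-27D)&=\tau^*(-27D/4)+h^*(-27\cdot4D)-h^*(-27D)\\
&=\kappa\bigl(\lambda(D/4)+h(4D)-h(D)\bigr)=\kappa\lambda(D).
\end{align*}
Interchanging $\lambda$ with $\tau$, and the two subsets with each other,
we obtain the second equality.
\end{proof}

\begin{rem}
Any proof of Theorem \ref{thm:main} also proves Theorem \ref{thm:ON}, so
the input that we share with \cite{ot} is no stronger than necessary.
Indeed, assume \eqref{eq:goal} and put $e(D)=h^*(-27D)-\kappa h(D)$. We
need only consider $D\equiv0,1\pmod4$. Theorem \ref{thm:rec}, whose proof
does not use Theorem \ref{thm:ON}, gives $e(D)=e(4D)=e(16D)$. On $L(16D)$
we have $1+2\chi_0=(r-1)+t$ by \eqref{eq:table}, so for either lattice
\[
h(16D)+2h(D)=\lambda(16D)+\tau(4D)=\tau(16D)+\lambda(4D),
\]
the last step by Theorem \ref{thm:rec} at $16D$. Now \eqref{eq:goal} gives
$e(16D)+2e(D)=0$, and hence $e(D)=0$.
\end{rem}

\begin{thebibliography}{99}

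\bibitem{bst}
M.~Bhargava, A.~Shankar and J.~Tsimerman,
\emph{On the Davenport--Heilbronn theorems and second order terms},
Invent. Math. \textbf{193} (2013), 439--499.

\bibitem{gao}
X.~Gao, \emph{On the Ohno--Nakagawa theorem}, arXiv:1608.00803.

\bibitem{nakagawa}
J.~Nakagawa,
\emph{On the relations among the class numbers of binary cubic forms},
Invent. Math. \textbf{134} (1998), 101--138.

\bibitem{od1}
E.~M.~O'Dorney,
\emph{On a remarkable identity in class numbers of cubic rings},
J. Number Theory \textbf{176} (2017), 302--332.

\bibitem{od2}
E.~M.~O'Dorney,
\emph{Reflection theorems for number rings}, arXiv:2107.04727.

\bibitem{od3}
E.~M.~O'Dorney,
\emph{Composed varieties and reflection theorems of Ohno--Nakagawa type},
arXiv:2111.09784.

\bibitem{ohno}
Y.~Ohno,
\emph{A conjecture on coincidence among the zeta functions associated
with the space of binary cubic forms},
Amer. J. Math. \textbf{119} (1997), 1083--1094.

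\bibitem{ot}
Y.~Ohno and T.~Taniguchi,
\emph{Relations among Dirichlet series whose coefficients are class
numbers of binary cubic forms II}, arXiv:1112.5029.

\bibitem{otw}
Y.~Ohno, T.~Taniguchi and S.~Wakatsuki,
\emph{Relations among Dirichlet series whose coefficients are class
numbers of binary cubic forms},
Amer. J. Math. \textbf{131} (2009), 1525--1541.

\bibitem{shintani}
T.~Shintani,
\emph{On Dirichlet series whose coefficients are class numbers of
integral binary cubic forms},
J. Math. Soc. Japan \textbf{24} (1972), 132--188.

\end{thebibliography}

\end{document}
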